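\documentclass[a4paper, 12pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A short proof of the Virasoro constraints for the linear Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear Hodge integrals are collected in Kazarian's Hodge tau-function, for which Guo and Wang found explicit Virasoro constraints. We give a short proof of their theorem from the ELSV formula. We write the cut-and-join equation as the constant term of a cubic expression in one Laurent series, change the coordinate in that series, and differentiate once along a direction in which the Hodge potential is constant. The proof does not use Kontsevich's theorem, the KP hierarchy, the boson-fermion correspondence or conjugation by the Virasoro group.
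\end{abstract}

\section{Introduction}
The moduli space $\overline{M}_{g,n}$ of stable curves carries the cotangent line classes $\psi_1,\dots,\psi_n$ and the Chern classes $\lambda_j$ of the Hodge bundle. Integrals with a single $\lambda$-class,
$$\left<\lambda_j\tau_{d_1}\dots\tau_{d_n}\right>_g=\int_{\overline{M}_{g,n}}\lambda_j\psi_1^{d_1}\dots\psi_n^{d_n},$$
are called linear Hodge integrals. They vanish unless
\begin{equation}\label{dim}
j+d_1+\dots+d_n=3g-3+n.
\end{equation}
Following Kazarian \cite{MK}, put
$$\phi_k(u,w)=\Big((u+w)^2w\pd{}{w}\Big)^k\cdot w,\qquad k\geq0,$$
and let $\widetilde{\phi_k}(u,q)$ be the linear form in $q_1,q_2,\dots$ obtained on replacing each $w^i$ by $q_i$. The {\bf Hodge tau-function} is $\exp(F_H(u,q))$, where
\begin{equation}\label{FH}
F_H(u,q)=\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac1{n!}\sum_{j,d_1,\dots,d_n}(-1)^j\left<\lambda_j\tau_{d_1}\dots\tau_{d_n}\right>_gu^{2j}\prod_{i=1}^n\widetilde{\phi_{d_i}}(u,q).
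\end{equation}
Its constraints are expressed through the {\bf Virasoro operators}
$$L_i=\sum_{b-a=i}bq_a\pd{}{q_b}+\frac12\sum_{a+b=i}ab\frac{\partial^2}{\partial q_a\partial q_b}+\frac12\sum_{a+b=-i}q_aq_b,\qquad i\in\mathbb Z,$$
in which $a$ and $b$ run over the positive integers. The aim of this paper is a simpler proof of the main theorem of \cite{GW}.

\begin{Thm}[Guo--Wang, \cite{GW}]\label{main}
Let $\eta=z-\frac23z^2+\cdots$ be the power series with
$$\eta^2=2\log(1+z)-\frac{2z}{1+z},$$
and for $m\geq-1$ write
$$\nu^{(m)}=\frac{(1+z)^2}{z^2}\eta^{2m+2}=\sum_{i\geq2m}\nu_i^{(m)}z^i,\qquad
\gamma^{(m)}=-\frac{z}{1+z}\eta^{2m+2}=\sum_{j\geq2m+3}\gamma_j^{(m)}z^j.$$
\begin{enumerate}[(a)]
\item The operators
$$V_m^{(H)}=\sum_{i\geq2m}\nu_i^{(m)}u^{i-2m}L_i+\sum_{j\geq2m+3}\gamma_j^{(m)}ju^{j-2m-3}\pd{}{q_j}-\frac{u^2}{24}\delta_{m,-1}+\frac18\delta_{m,0}$$
satisfy, for all $m,n\geq-1$,
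$$V_m^{(H)}\cdot\exp(F_H(u,q))=0,\qquad [V_m^{(H)},V_n^{(H)}]=2(m-n)V_{m+n}^{(H)}.$$
The Lie algebra that they span is generated by $V_{-1}^{(H)}$ and $V_2^{(H)}$.
\item We have $\mathfrak D^{(H)}\cdot\exp(F_H(u,q))=0$, where
$$\mathfrak D^{(H)}=L_0+u\pd{}{u}-3\sum_{k\geq0}(-1)^k\binom{k+2}{k}u^k\pd{}{q_{k+3}}+\frac18.$$
\end{enumerate}
\end{Thm}

Guo and Wang prove this in two ways. Their first proof conjugates the constraints of the Kontsevich-Witten tau-function by a group element found by Liu and Wang \cite{LW}, so it depends on \cite{LW}, on Mumford's formula and on Kontsevich's theorem \cite{K}. Alexandrov's earlier constraints \cite{AE}, found with Kac-Schwarz operators, also come from a conjugation, as do his constraints for triple Hodge integrals \cite{A3}.

Their second proof \cite[Sect.~4.3]{GW} is the closest to ours. It commutes a family of first order constraints with a cubic differential equation of Kazarian \cite[Sect.~5]{MK}. Kazarian obtains that equation from the ELSV formula by means of the boson-fermion correspondence; the equivalent polynomial recursion is obtained by symmetrization \cite{GJVai,GJV} or by a Laplace transform \cite{MZ}. In \cite{GW} the first order constraints rest on lemmas of \cite{LW}, and part (\emph{b}) requires in addition the conjugation of a cubic operator.

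We keep the idea of combining first order constraints with the cut-and-join equation. It also appears for $u=0$ in \cite{CLL,MK}, and in another form in the proofs of the Bouchard-Mari\~no conjecture in \cite{EMS,DKOSS}. What we remove is the transformation of operators. The passage from Hurwitz numbers to Hodge integrals becomes the substitution of one Laurent series into a scalar equation, and the terms of low order produced by that substitution never have to be computed. Apart from standard facts, we use only the ELSV formula and the cut-and-join equation, both stated in Sect.~\ref{Sec2}. No result of \cite{GW}, \cite{LW} or \cite{MK} is assumed.

To state the key step, give $u$ degree $1$ and $q_k$ degree $k$. Then $\widetilde{\phi_k}$ has degree $2k+1$, and by Eq.~\eqref{dim} the $(g,n)$ term of Eq.~\eqref{FH} is a homogeneous polynomial of degree $3(2g-2+n)$. Let $F_{g,n}\in\R=\C[q_1,q_2,\dots]$ be its value at $u=1$. The substitution $q_k\to u^kq_k$ turns $F_H$ into
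$$F=\sum_{2g-2+n>0}\hbar^{2g-2+n}F_{g,n}\in\hbar\R[[\hbar]],\qquad\hbar=u^3.$$
Throughout, $w=1/z$, and $[w^i]$ extracts the coefficient of $w^i$. Set
$$\nabla=\sum_{k\geq1}kw^k\pd{}{q_k},\qquad A=\sum_{k\geq1}q_kw^{-k}+\nabla F,\qquad B=\nabla^2F.$$
Since each $F_{g,n}$ is a polynomial, $A$ and $B$ lie in the ring $\R((z))[[\hbar]]$. We write $X\equiv Y$ if $X$ and $Y$ have the same coefficient of $\hbar^k$ for every $k\geq2$.

\begin{Prop}\label{cubic}
In $\R[[\hbar]]$ we have
\begin{equation}\label{cubiceq}
\hbar\pd{F}{\hbar}\equiv[w^0]\left(\hbar(1+w)^4\Big(\frac{A^3}6+\frac{AB}2\Big)-(1+w)\frac{A^2}2\right).
\end{equation}
\end{Prop}

This is Kazarian's equation without its terms of lowest order (see Sect.~\ref{Sec4}). We prove it in Sect.~\ref{Sec31}. In Sect.~\ref{Sec32} we differentiate it once and obtain the Virasoro constraints.

\section{The generating functions and their relations}\label{Sec2}
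For positive integers $b_1,\dots,b_n$ put $r=2g-2+n+\sum b_i$. The {\bf Hurwitz number} $h_{g;b_1,\dots,b_n}$ counts connected genus $g$ coverings of the sphere with $n$ labelled poles of orders $b_1,\dots,b_n$ and $r$ prescribed simple branch points. Each covering is weighted by the inverse of the order of its automorphism group. Let
$$H=\sum_{g\geq0,\ n\geq1}\hbar^{2g-2+n}H_{g,n},\qquad H_{g,n}=\frac1{n!}\sum_{b_1,\dots,b_n}\frac{h_{g;b_1,\dots,b_n}}{r!}\,p_{b_1}\dots p_{b_n}.$$

\begin{Thm}\label{input}
\begin{enumerate}[(a)]
\item (ELSV formula, \cite{ELSV}) We have
$$\frac{h_{g;b_1,\dots,b_n}}{r!}=\prod_{i=1}^n\frac{b_i^{b_i}}{b_i!}\int_{\overline{M}_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{(1-b_1\psi_1)\dots(1-b_n\psi_n)}.$$
For $(g,n)=(0,1)$ and $(0,2)$ the integral stands for $b_1^{-2}$ and $(b_1+b_2)^{-1}$ respectively; these two cases are Hurwitz's formula \cite{GJ}.
\item (Cut-and-join equation, \cite{GJ,GJVai}) We have
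\begin{multline*}
\hbar\pd H\hbar+\sum_bbp_b\pd H{p_b}\\
=\frac\hbar2\sum_{a,b}\left((a+b)p_ap_b\pd H{p_{a+b}}+abp_{a+b}\pd H{p_a}\pd H{p_b}+abp_{a+b}\frac{\partial^2H}{\partial p_a\partial p_b}\right).
\end{multline*}
\end{enumerate}
\end{Thm}

To relate $H$ and $F$ we use the change of variables of \cite{GJV,MK}. By Lagrange inversion, $y=\sum_{b\geq1}b^{b-1}x^b/b!$ solves $x=ye^{-y}$. Let $D=x\frac{\dd}{\dd x}$, and regard $w$ as the series $Dy=y/(1-y)$. Then
\begin{equation}\label{D}
y-1=-\frac1{1+w},\qquad D=(1+w)^2w\frac{\dd}{\dd w},\qquad\phi_k(1,w)=D^kw=\sum_{b\geq1}\frac{b^{b+k}}{b!}x^b.
\end{equation}
We evaluate $H$ and its derivatives at sequences $p$ of complex numbers with finitely many nonzero terms. Such a sequence defines a linear functional $\rho(\sum c_bx^b)=\sum c_bp_b$ on $x\C[[x]]$, and we set $q_k=\rho(w^k)$. As $w=x+O(x^2)$, the map $p\mapsto q$ is a triangular linear bijection on these sequences. We have $\rho(\phi_k(1,w))=\widetilde{\phi_k}(1,q)$, so after expanding its denominators the ELSV formula reads
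\begin{equation}\label{HF}
H=\hbar^{-1}H_{0,1}+H_{0,2}+F.
\end{equation}
The chain rule gives $\sum x^b\partial/\partial p_b=\sum w^k\partial/\partial q_k$. Applying $D$, we get
\begin{equation}\label{nabla}
\widehat\nabla:=\sum_{b\geq1}bx^b\pd{}{p_b}=(1+w)^2\nabla.
\end{equation}
The next identity contains all that we need about the change of variables.

\begin{Lem}\label{current}
Let $P=\sum_{b\geq1}p_bx^{-b}$. Then
$$P+\widehat\nabla H=\hbar^{-1}y+(1+w)^2A.$$
\end{Lem}
\begin{proof}
Theorem \ref{input}(\emph{a}) gives $\widehat\nabla H_{0,1}=y$. By Eqs.~\eqref{HF} and \eqref{nabla}, it remains to show that
\begin{equation}\label{H02}
P+\widehat\nabla H_{0,2}=(1+w)^2\sum_{k\geq1}q_kw^{-k}.
\end{equation}
We use the known closed form of $H_{0,2}$ (cf.\ \cite{GJVai,EMS}), which is quickly verified. Let $\bar x,\bar w,\bar D$ be a second copy of $x,w,D$, and put
$$G=\log\frac{w^{-1}-\bar w^{-1}}{x^{-1}-\bar x^{-1}}.$$
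The fraction is a power series in $x,\bar x$ with constant term $1$. From $Dx^{-1}=-x^{-1}$ and $Dw^{-1}=-w^{-1}-2-w$ we find $(D+\bar D)G=w\bar w$. Hence
$$G=\sum_{a,b\geq1}\frac{a^ab^b}{a!\,b!\,(a+b)}x^a\bar x^b,$$
and $\widehat\nabla H_{0,2}$ is the result of applying $\rho$ to $DG$ in the variable $\bar x$. On the other hand, in $\C((x))[[\bar x]]$,
$$DG=(1+w)^2\frac{\bar w}{w-\bar w}-\frac{\bar x}{x-\bar x}=(1+w)^2\sum_{k\geq1}\frac{\bar w^k}{w^k}-\sum_{b\geq1}\frac{\bar x^b}{x^b}.$$
Applying $\rho$ gives Eq.~\eqref{H02}.
\end{proof}

We also need directions along which $F$ is constant. These are the first order constraints of \cite{AE,GW}, and they follow from a parity argument of the kind used in \cite{EMS,DKOSS}. Differentiating the definition of $\eta$, and using $w=1/z$, gives
\begin{equation}\label{deta}
\eta\,\dd\eta=\frac{z\,\dd z}{(1+z)^2},\qquad (1+w)^2w\frac{\dd}{\dd w}=-\frac1\eta\frac{\dd}{\dd\eta}.
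\end{equation}

\begin{Lem}\label{linear}
For $m\geq-1$ let
$$\varepsilon^{(m)}=\frac{z^2}{(1+z)^2}\eta^{2m+2}=\sum_{j\geq2m+4}\varepsilon_j^{(m)}z^j,\qquad E_m=\sum_j\varepsilon_j^{(m)}\pd{}{q_j}.$$
Then $E_mF=0$.
\end{Lem}
\begin{proof}
It is enough to check that $E_m$ kills each $\widetilde{\phi_k}(1,q)$. By Eq.~\eqref{deta},
$$E_m\widetilde{\phi_k}(1,q)=[z^0]\big(\varepsilon^{(m)}\phi_k(1,1/z)\big)=\Res_{\eta=0}\phi_k(1,1/z)\,\eta^{2m+3}\dd\eta,$$
which is the coefficient of $\eta^{-2m-4}$ in $\phi_k(1,1/z)$. Now $\phi_0=1/z$ has a simple pole, so it contains no negative even power of $\eta$. The operator $-\eta^{-1}\dd/\dd\eta$ preserves this property, and it takes $\phi_k$ to $\phi_{k+1}$.
\end{proof}

\section{Virasoro constraints}\label{Sec3}
\subsection{Proof of Proposition \ref{cubic}}\label{Sec31}
Put $N=\widehat\nabla H$ and $S=\widehat\nabla^2H$. The cut-and-join equation says that
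$$\hbar\pd H\hbar=[x^0]\left(\frac\hbar2\big(P^2N+PN^2+PS\big)-PN\right).$$
The series $P$ has only negative powers of $x$, while $N$ and $S$ have only positive ones. So $P^2,P^3,N^2,N^3$ and $NS$ have no constant term, and with $J=P+N$ we obtain
\begin{equation}\label{cjJ}
\hbar\pd H\hbar=[x^0]\left(\frac\hbar6J^3+\frac\hbar2JS-\frac12J^2\right).
\end{equation}
(The description of the cut-and-join operator as a cube is standard; see \cite{MK}.)

By Lemma \ref{current}, $J=\hbar^{-1}y+K$ with $K=(1+w)^2A$. By Eqs.~\eqref{HF} and \eqref{nabla}, $S=S_0+(1+w)^4B$, where $S_0=\widehat\nabla^2H_{0,2}$ is independent of $\hbar$. The expression inside Eq.~\eqref{cjJ} therefore equals
\begin{multline*}
\frac\hbar6K^3+\frac\hbar2(1+w)^4KB+\frac{y-1}2K^2\\
+K\left(\frac{y^2-2y}{2\hbar}+\frac\hbar2S_0\right)+\left(\frac{y^3-3y^2}{6\hbar^2}+\frac{yS}2\right).
\end{multline*}
Both brackets on the second line are divisible by $x$. Thus the last one has no constant term, and the first one meets only the polar part of $K$, which is independent of $\hbar$. So the second line contributes only to the powers $\hbar^{-1}$ and $\hbar$, and may be dropped.

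For the first line we change the coordinate. For any $f\in\C((x))=\C((w))$, Eq.~\eqref{D} gives
$$[x^0]f=\Res f\,\frac{\dd x}x=\Res f\,\frac{\dd w}{(1+w)^2w}=[w^0]\frac f{(1+w)^2}.$$
Since $y-1=-1/(1+w)$, the first line yields the right hand side of Eq.~\eqref{cubiceq}. On the left, $\hbar\,\partial H/\partial\hbar\equiv\hbar\,\partial F/\partial\hbar$ by Eq.~\eqref{HF}.

This proves Eq.~\eqref{cubiceq} at every sequence $q$ with finitely many nonzero terms. Each coefficient of $\hbar^k$ on either side is a polynomial in finitely many $q_i$, so the relation holds in $\R[[\hbar]]$. \qed

\subsection{Proof of Theorem \ref{main}}\label{Sec32}
For a Laurent series $f=\sum f_iz^i$ put $L[f]=\sum f_iL_i$. If $f$ has only positive powers of $z$, put also $\alpha[f]=\sum f_jj\,\partial/\partial q_j$. Only finitely many terms of these sums act nontrivially on a given polynomial. The substitution $q_k\to u^kq_k$ takes $L_i$ to $u^{-i}L_i$ and $\partial/\partial q_j$ to $u^{-j}\partial/\partial q_j$. Hence it takes $V_m^{(H)}$ to $u^{-2m}V_m$, where
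$$V_m=L[\nu^{(m)}]+\hbar^{-1}\alpha[\gamma^{(m)}]+c_m,\qquad c_m=-\frac1{24}\delta_{m,-1}+\frac18\delta_{m,0}.$$
It suffices to prove (\emph{a}) for the operators $V_m$ and the function $e^F$.

\medskip\noindent
{\bf The constraints:} By the definitions of $L_i$, $A$ and $B$,
$$e^{-F}L_i\cdot e^F=[z^{-i}]\frac{A^2+B}2,\qquad j\pd F{q_j}=[z^{-j}]A\quad(j\geq1).$$
Therefore
$$Y_m:=e^{-F}V_m\cdot e^F=[z^0]\left(\nu^{(m)}\frac{A^2+B}2+\hbar^{-1}\gamma^{(m)}A\right)+c_m.$$
This is a power series in $\hbar$, because $F$ is divisible by $\hbar$.

Now apply the derivation $E_m$ to Eq.~\eqref{cubiceq}. It commutes with $\nabla$ and kills $F$, so
$$E_mA=\varepsilon^{(m)},\qquad E_mB=0.$$
Since $(1+w)^4\varepsilon^{(m)}=\nu^{(m)}$ and $-(1+w)\varepsilon^{(m)}=\gamma^{(m)}$, the result is
$$0\equiv[z^0]\left(\hbar\,\nu^{(m)}\frac{A^2+B}2+\gamma^{(m)}A\right)=\hbar(Y_m-c_m).$$
So $Y_m$ has no positive powers of $\hbar$, and it equals its value at $\hbar=0$:
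$$Y_m=\frac{q_1^2}2\delta_{m,-1}+\alpha[\gamma^{(m)}]\cdot(F_{0,3}+F_{1,1})+c_m.$$
The standard values $\left<\tau_0^3\right>_0=1$ and $\left<\tau_1\right>_1=\left<\lambda_1\tau_0\right>_1=1/24$ give
\begin{equation}\label{F1}
F_{0,3}+F_{1,1}=\frac{q_1^3}6+\frac{q_2}{12}+\frac{q_3}{24}.
\end{equation}
We have $\gamma^{(-1)}=-z+z^2-z^3+\cdots$, $\gamma^{(0)}=-z^3+\cdots$ and $\gamma^{(m)}=O(z^5)$ for $m\geq1$. In these three cases the middle term of $Y_m$ is $-q_1^2/2+1/24$, $-1/8$ and $0$ respectively. Hence $Y_m=0$ for all $m\geq-1$.

\medskip\noindent
{\bf The commutators:} Let $m\neq n$ and $\theta=z\,\dd/\dd z$. We use the usual relations
$$[L_i,L_k]=(i-k)L_{i+k}+\frac{i^3-i}{12}\delta_{i+k,0},\qquad\Big[\pd{}{q_j},L_i\Big]=(i+j)\pd{}{q_{i+j}}\quad(i+j\geq1).$$
The second is needed only for $i+j\geq2(m+n)+3\geq1$. They show that, up to an additive constant,
$$[V_m,V_n]=L\big[\nu^{(n)}\theta\nu^{(m)}-\nu^{(m)}\theta\nu^{(n)}\big]+\hbar^{-1}\alpha\big[\nu^{(n)}\theta\gamma^{(m)}-\nu^{(m)}\theta\gamma^{(n)}\big].$$
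By Eq.~\eqref{deta}, $\nu^{(m)}\theta=\eta^{2m+1}\dd/\dd\eta$. For every series $s$,
$$\eta^{2n+1}\frac{\dd}{\dd\eta}\big(s\eta^{2m+2}\big)-\eta^{2m+1}\frac{\dd}{\dd\eta}\big(s\eta^{2n+2}\big)=2(m-n)s\,\eta^{2m+2n+2}.$$
Taking $s=(1+z)^2/z^2$ and $s=-z/(1+z)$, we see that $[V_m,V_n]-2(m-n)V_{m+n}$ is a constant. It annihilates $e^F$, so it is zero. In particular,
$$[V_2,V_{-1}]=6V_1,\qquad[V_1,V_{-1}]=4V_0,\qquad[V_m,V_1]=2(m-1)V_{m+1},$$
so $V_{-1}$ and $V_2$ generate all the $V_m$. This proves (\emph{a}).

\medskip\noindent
{\bf The operator $\mathfrak D^{(H)}$:} The substitution $q_k\to u^kq_k$ takes $L_0+u\,\partial/\partial u$ to $3\hbar\,\partial/\partial\hbar$. So (\emph{b}) is the assertion that
\begin{equation}\label{b}
\hbar^{-1}TF=\hbar\pd F\hbar+\frac1{24},\qquad T=\sum_{k\geq0}(-1)^k\binom{k+2}{2}\pd{}{q_{k+3}}.
\end{equation}
Since $Tq_i$ is the value of $\frac12(w^{i-1})''$ at $w=-1$, we have
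$$T\widetilde{\phi_k}(1,q)=\frac12\,\frac{\dd^2}{\dd w^2}\frac{\phi_k(1,w)}w\bigg|_{w=-1}=\delta_{k,1}.$$
Indeed $\phi_0=w$, $\phi_1=w(1+w)^2$, and $\phi_k$ is divisible by $(1+w)^3$ for $k\geq2$. Thus $T$ inserts a factor $\tau_1$ into the Hodge integrals. The classical dilaton equation (see the Appendix) gives
$$TF_{g,n+1}=(2g-2+n)F_{g,n}\qquad(2g-2+n>0),$$
where $F_{g,0}=0$. By Eq.~\eqref{F1}, $T(F_{0,3}+F_{1,1})=1/24$. Summing over $g$ and $n$ gives Eq.~\eqref{b}, and Theorem \ref{main} is proved. \qed

\section{More remarks}\label{Sec4}
The terms dropped in Proposition \ref{cubic} can be recovered afterwards. Neither side of Eq.~\eqref{cubiceq} has a term $\hbar^k$ with $k\leq0$. By Eq.~\eqref{F1}, the coefficient of $\hbar$ on the left exceeds the one on the right by
$$(1+L_0+L_{-1})\cdot(F_{0,3}+F_{1,1})-\frac23q_1^3-\frac12q_1^2q_2=\frac14q_2+\frac13q_3+\frac18q_4.$$
Adding $\hbar$ times this linear form to the right hand side makes Eq.~\eqref{cubiceq} an equality. It is Kazarian's equation \cite[Sect.~5]{MK}, written for $F$ instead of $e^F$.

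At $u=0$ we have $\widetilde{\phi_k}=(2k-1)!!\,q_{2k+1}$ and
$$V_m^{(H)}=L_{2m}-(2m+3)\pd{}{q_{2m+3}}+\frac18\delta_{m,0},$$
so Theorem \ref{main} contains the Virasoro form of Witten's conjecture \cite{W,K}. Every proof of it therefore needs a substantial geometric input. Here that input is the ELSV formula, and Witten's conjecture is a consequence, as in \cite{CLL,MK}.

\section*{Appendix}
\subsection*{The dilaton equation}
For completeness we recall the standard argument (cf.\ \cite{W}) for
$$\left<\lambda_j\tau_1\tau_{d_1}\dots\tau_{d_n}\right>_g=(2g-2+n)\left<\lambda_j\tau_{d_1}\dots\tau_{d_n}\right>_g,\qquad2g-2+n>0.$$
Let $\pi:\overline M_{g,n+1}\to\overline M_{g,n}$ forget the last point. The class $\lambda_j$ is a pullback under $\pi$. For $i\leq n$, the difference $\psi_i-\pi^*\psi_i$ is the class of the $i$th section of $\pi$, on which $\psi_{n+1}$ vanishes. So the integrand on the left equals $\psi_{n+1}\,\pi^*(\lambda_j\psi_1^{d_1}\dots\psi_n^{d_n})$, and the equation follows from $\pi_*\psi_{n+1}=2g-2+n$. For $n=0$ and $g\geq2$ the right hand side vanishes, since $\lambda_{3g-3}=0$. This agrees with the convention $F_{g,0}=0$.

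\end{document}
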